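\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\hh{{\mathbb H}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\fd{{\mathfrak d}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\ad{{\rm ad}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}

\begin{document}

\title{Fields of moduli and fields of definition of Shimura curves}
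\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field of moduli of a Shimura curve over a totally real field $F$ need not contain $F$, as follows from the work of Doi and Naganuma. We answer the question whether it is always a field of definition. It is not: there is a Shimura curve of genus $3$ with field of moduli $\qq$ and no model over $\qq$, and for every $m$ there is one with field of moduli $\qq$ whose number fields of definition all have degree divisible by $2^m$. On the other hand, the answer is positive for every discriminant and level if $F$ has odd narrow class number. For squarefree level we prove that a Shimura curve with field of moduli $\qq$ is defined over $\qq$ as soon as it is defined over every completion. Finally, over a real quadratic field, we determine the field of moduli and all fields of definition of the adjoint curves of squarefree level.
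\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $F\subset\rr$ be a totally real number field of degree $n>1$, and let $B$ be a quaternion algebra over $F$ which is split at the given real place and ramified at the others. Let $\fd$ be its discriminant and $\cO\subset B$ an Eichler order of level $\fn$. We write a hat for the tensor product with $\widehat\zz$, a superscript $1$ for the elements of reduced norm one, and $B_+^\times$ for the elements of totally positive reduced norm. The groups
\[
\cO^1\ \subseteq\ \cO^\times\cap B_+^\times\ \subseteq\ \widehat F^\times\widehat\cO^\times\cap B^\times_+
\]
define cocompact Fuchsian groups $\Gamma^1\subseteq\Gamma^+\subseteq\Gamma^\ad$. By a {\em Shimura curve} we mean the quotient $X=\Gamma\backslash\hh$ of the upper half plane by any of them, and we denote the three curves by $X^1$, $X^+$ and $X^\ad$. Thus $X^+$ is a geometric component of $X_0^\fd(\fn)$. It equals $X^\ad$ if the class number of $F$ is odd, and all three coincide if the narrow class number is odd. The elliptic points and their orders are regarded as part of the structure of $X$. If $\Gamma$ is torsion free, $X$ is just a curve of genus at least two.

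Shimura constructed a model of $X$ over an abelian extension of $F$ \cite{Shi67,Shi70}, and Doi and Naganuma identified its Galois conjugates \cite{DN67}. Their theorem shows that the field of moduli of $X$ need not contain $F$. It is governed by
\[
G=\{g\in\Aut(F):\ g\fd=\fd,\ g\fn=\fn\},\qquad K=F^G,
\]
and it equals $K$ when the narrow class number is one. This leaves the question whether {\em a Shimura curve is defined over its field of moduli}. For arbitrary curves this fails, by examples of Earle \cite{Ear71} and Shimura \cite{Shi72}. Couveignes and Hallouin showed that even the local-global principle fails \cite{CH11}, and Bragg and Lieblich that every possible obstruction occurs \cite{BL24}. Those curves are built for the purpose, by choosing parameters or auxiliary covers, and they give no information on Shimura curves.

Two methods have been used to descend individual Shimura curves. The first relies on explicit equations or on the absence of automorphisms, as in the computations of Elkies \cite{Elk98} and in Hallouin's work on the cubic field of discriminant $13^2$ \cite{Hal09}. The second is the criterion of D\`ebes and Emsalem \cite{DE99}, which requires a rational point on the quotient by the automorphism group. Demb\'el\'e used it, in the form given by Sijsling and Voight \cite{SV16}, to descend to $\qq$ an Atkin--Lehner quotient of genus $16$ \cite{Dem20}. In general $X$ has many Atkin--Lehner involutions and no such point is available. As far as we know, there was neither a general descent theorem nor an example where descent fails.

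Our approach is to compute the extension of the Galois group by $\Aut(X)$ which appears in Weil's criterion. In Section 1 we identify it with a group of semilinear automorphisms of $\widehat\cO$ (Theorem \ref{criterion}). For this we use the description of the Shimura tower at all real places of $F$ at once, which we take from Gross \cite{Gro20} and from Yuan, Zhang and Zhang \cite{YZZ13}.

In Section 2 we show that each prime dividing $\fd$ gives an obstruction, which vanishes when $-1$ is a norm in a certain cyclic extension. Units of $F$ then yield the following.

\begin{introthm}[Theorem \ref{odd}]
If $F$ has odd narrow class number, then every Shimura curve over $F$ is defined over its field of moduli $K$.
\end{introthm}

The canonical model itself does not descend in general, but a twist of it does. The parity of the number of primes dividing $\fd$ leads to a local-global principle, which applies in particular when the field of moduli is $\qq$.

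\begin{introthm}[Theorem \ref{hasse}]
A Shimura curve of squarefree level with field of moduli $K$ is defined over $K$ if and only if it is defined over every completion of $K$.
\end{introthm}

Section 3 gives the negative answer to the question.

\begin{introthm}[Theorems \ref{three} and \ref{large}]
There is a Shimura curve of genus $3$ which has field of moduli $\qq$ and is not defined over $\qq$. For every $m\geq1$ there is a Shimura curve with field of moduli $\qq$ such that every number field over which it is defined has degree divisible by $2^m$. All these curves are without elliptic points.
\end{introthm}

In Section 4 we take $F$ real quadratic and $\fn$ squarefree. We prove a reciprocity law for the action of $G$ on the components of the tower, and we deduce the field of moduli and all fields of definition of $X^\ad$ (Theorem \ref{quadratic}). One consequence is the following classification.

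\begin{introthm}[Corollary \ref{all}]
Let $F=\qq(\sqrt d)$ with $d>1$ squarefree. The curves $X^\ad$ of squarefree level over $F$ are all defined over their fields of moduli if and only if $d$ has no prime factor congruent to $3$ modulo $4$ and the Kronecker symbol $\left(\frac{p}{p'}\right)$ is $1$ for any two distinct primes $p,p'$ dividing $d$.
\end{introthm}

For fields of higher degree and even narrow class number, the criterion of Theorem \ref{criterion} is still necessary and sufficient, but we do not reduce it to explicit symbols.

\section{Semilinear automorphisms of Shimura curves}

\subsection{Fields of moduli}

All fields of definition have characteristic zero. We write $\Gal_k$ for the absolute Galois group of $k$ and take $\overline\qq\subset\cc$. We record the elliptic points $P$ of $X$, of orders $e_P$, by the divisor $\sum(e_P-1)P$. Isomorphisms are required to preserve this divisor, and on a model it is required to be rational. In particular $\Aut(X)$ is finite.

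\begin{definition}
The {\em field of moduli} of $X$ is the fixed field of $\{\sigma\in\Aut(\cc): X^\sigma\cong X\}$. Given a field $k$ and an embedding $\overline\qq\subseteq\bar k$, we say that $X$ is {\em defined over $k$} if $X_{\bar k}$ has a model over $k$.
\end{definition}

\begin{theorem}[Weil \cite{Wei56}]\label{weil}
Let $\Aut(X_{\bar k}/k)$ be the group of automorphisms of $X_{\bar k}$ as a $k$-scheme which preserve the divisor of elliptic points. Then $X$ is defined over $k$ if and only if $\Aut(X_{\bar k}/k)\to\Gal_k$ has a continuous homomorphic section.
\end{theorem}

Here a section is continuous if, on an open subgroup, it comes from a model over a finite extension of $k$.

\subsection{The Shimura tower}

For the standard facts on quaternion algebras used below we refer to \cite{Voi21}. Put $\cG=\widehat B^\times/\widehat F^\times$, and let $\cA$ be the group of ring automorphisms of $\widehat B$ which act on the centre $\widehat F$ through an element of $\Aut(F)$. By the Skolem--Noether theorem, the kernel of $\cA\to\Aut(F)$ is $\cG$.

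\begin{definition}
A {\em rational form} is a quaternion $F$-algebra $B'\subset\widehat B$ with $B'\otimes\widehat\zz=\widehat B$ which splits at exactly one real place $\tau$. We put $B'_\rr=B'\otimes_{F,\tau}\rr$. We denote by $\Omega$ the set of pairs $(B',J)$, where $B'$ is a rational form and $J\in B'_\rr$ satisfies $J^2=-1$, and by $\Omega_\tau$ the subset where the split place is $\tau$.
\end{definition}

For fixed $B'$, the tangent vectors at $J$ are the elements $y$ which anticommute with $J$, and $y\mapsto Jy$ is a complex structure. The elements $J$ then form two copies of $\hh$, exchanged by the antiholomorphic map $J\mapsto-J$. We call them the {\em leaves} of $B'$. The group $\cA$ acts on $\Omega$ by transport of structure, and it maps leaves biholomorphically onto leaves.

For each $\tau$, the rational forms split at $\tau$ form one conjugacy class under $\cG$, and the stabilizer of $B'$ is $B'^\times/F^\times$. Hence, for $U\subset\cG$ compact open, $U\backslash\Omega_\tau$ is the usual double quotient $B'^\times\backslash((\cc\setminus\rr)\times\cG/U)$.

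The next theorem is due to Shimura \cite{Shi70} for one embedding $\tau$, and the uniformization at the other embeddings goes back to Doi and Naganuma \cite{DN67} (see also \cite[Ch.~II]{Mil90}). Our statement is obtained from \cite[\S3.1]{YZZ13} by dividing by the centre.

\begin{theorem}\label{tower}
There is a projective system of smooth projective connected curves $\cX_U$ over $F$, indexed by the compact open subgroups $U\subset\cG$, with an action of $\cG$ over $F$, such that:
\begin{enumerate}[(i)]
\item for every $\tau:F\to\rr$, the Riemann surface of $\cX_U\otimes_{F,\tau}\cc$ is $U\backslash\Omega_\tau$, compatibly with the transition maps and with the action of $\cG$;
\item the field of constants $F_U$ of $\cX_U$ is the abelian extension of $F$ with class group $\widehat F^\times/F^\times_+\widehat F^{\times2}\nrd(U)$, and $u\in\cG$ acts on the constants as the Artin symbol of $\nrd(u)$.
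\end{enumerate}
\end{theorem}

We regard $\cX=\varprojlim\cX_U$ as a scheme over $\qq$. Since $B'^\times/F^\times$ is discrete in ${\rm PGL}_2(\rr)\times\cG$, we have $\cX(\cc)=\Omega$. In the limit topology this space is locally the product of a disc and a profinite set, and its path components are the leaves.

Fix the leaf $\cL_0=\hh$ of $B$. Evaluation on $\cL_0$ identifies the field of constants of $\cX$ with the compositum $F^{(2)}\subset\cc$ of all quadratic extensions of $F$.

\begin{proposition}\label{action}
The action of $\cA$ on $\Omega$ comes from an action on the $\qq$-scheme $\cX$.
\end{proposition}

\begin{proof}
An element $\varphi\in\cA$ gives isomorphisms of compact Riemann surfaces $U\backslash\Omega\to\varphi(U)\backslash\Omega$. These define an automorphism $\varphi_\cc$ of $\cX\otimes_\qq\cc$ with $\varphi_\cc u\varphi_\cc^{-1}=\varphi(u)$ for $u\in\cG$. Let $\sigma\in\Aut(\cc)$. As the action of $\cG$ is defined over $\qq$, the automorphism $\alpha=\varphi_\cc^{-1}\varphi_\cc^\sigma$ commutes with $\cG$. It is enough to show that $\alpha=1$.

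The map $\alpha$ permutes the leaves holomorphically and preserves their stabilizers in $\cG$. The stabilizer of a leaf of $B'$ is $B'^\times_+/F^\times$. It determines $B'$, because $b/\trd(b)$ depends only on the class of $b$ in $\cG$, and these elements span $B'$ as $b$ runs over the elements of $B'^\times_+$ with nonzero trace. Thus $\alpha$ preserves the pair of leaves of each $B'$.

If $J$ has nontrivial stabilizer in $B'^\times_+/F^\times$, then $\alpha(J)$ has the same stabilizer, so $\alpha(J)=\pm J$. Such points are dense. Hence on each leaf $\alpha$ is either the identity or $J\mapsto-J$, and the second map is not holomorphic.
\end{proof}

Letting $\varphi$ act on functions by $f\mapsto f\circ\varphi^{-1}$, we obtain a homomorphism
\[
\nu:\cA\longrightarrow\Aut(F^{(2)})
\]
which lifts $\cA\to\Aut(F)$. Its kernel is
\[
\cG^1=\{u\in\cG:\ \nrd(u)\in F^\times_+\widehat F^{\times2}\}.
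\]
By the norm theorem and strong approximation, $B'^\times_+/F^\times$ is dense in $\cG^1$ for every rational form $B'$.

\subsection{Isomorphisms between conjugate curves}

Let $U_0$ be the image of $\widehat\cO^\times$ in $\cG$, and let $\cA_\cO\subset\cA$ be the stabilizer of $\widehat\cO$. The group $\cA_\cO$ maps onto $G$. The kernel $\cA_\cO\cap\cG$ is generated by $U_0$ and the local Atkin--Lehner elements $w_\fp$ for $\fp\mid\fd\fn$, and
\[
(\cA_\cO\cap\cG)/U_0=\bigoplus_{\fp\mid\fd\fn}(\zz/2)\,w_\fp .
\]

Let $V$ be the closure of $\Gamma$ in $\cG$. For the three choices of $\Gamma$ it is, respectively, the image $V^1$ of $\widehat\cO^1$, the image of the elements of $\widehat\cO^\times$ whose norm is a totally positive unit of $F$, and $U_0\cap\cG^1$. The index of $V^1$ in $U_0\cap\cG^1$ is finite, because the elements of $F^\times$ with even valuation everywhere form finitely many square classes. So $V$ is open in $\cG^1$. It is normal in $\cA_\cO$ and it meets $B^\times_+/F^\times$ in $\Gamma$.

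We fix an open subgroup $U\subseteq U_0$, normal in $\cA_\cO$, with $U\cap\cG^1=V$. One can take the product of $V$ and a principal congruence subgroup of sufficiently divisible level in $\zz$. For $X^\ad$ we take $U=U_0$. Then $\cX_U$ is a model of $X$ over $F_U$. Its divisor of elliptic points is rational, since the orders $e_P$ are the ramification indices of $\cX_{U'}\to\cX_U$ for small $U'$.

\begin{lemma}\label{normalizer}
If $\varphi\in\cA$ normalizes $V$, then its image in $\Aut(F)$ lies in $G$. If moreover $\fn$ is squarefree, then $\varphi\in\cA_\cO$.
\end{lemma}

\begin{proof}
The element $\varphi$ normalizes $V^1$, which is the kernel of $\nrd:V\to\widehat F^\times/\widehat F^{\times2}$. Hence it preserves the inverse image $\widehat\cO^1$ of $V^1$ in $\widehat B^1$. Every element of $\cA$ fixes $\fd$. For $\fp\nmid\fd$, the exponent of $\fp$ in $\fn$ is determined by the index of $\cO_\fp^1$ in a maximal compact subgroup of ${\rm SL}_2(F_\fp)$. This proves the first statement. If $\fn$ is squarefree, each $\cO_\fp$ is the intersection of the maximal orders containing $\cO_\fp^1$, which proves the second.
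\end{proof}

For $\sigma\in\Aut(\cc)$, the curve $X^\sigma$ is the component of $U\backslash\Omega$ lying over the embedding $\sigma|_{F_U}$. So $X^\sigma=\Gamma'\backslash\cL'$, where $\cL'$ is a leaf of some rational form $B'$ and $\Gamma'=V\cap(B'^\times_+/F^\times)$. In the next proof we recover the algebra from the Fuchsian group, as in \cite{Tak75}.

\begin{proposition}\label{isom}
Every isomorphism $X\to X^\sigma$ is induced by an element of $\cA$ which normalizes $V$ and maps $\cL_0$ to $\cL'$.
\end{proposition}

\begin{proof}
The isomorphism preserves the orders of the elliptic points, so it lifts to a biholomorphism $\cL_0\to\cL'$ which conjugates $\Gamma$ to $\Gamma'$. This biholomorphism is induced by an isomorphism of $\rr$-algebras $\theta:B_\rr\to B'_\rr$.

If $\gamma\in\Gamma$ is represented by $b$, the element $b^2/\nrd(b)\in B$ depends only on the class of $b$ in $B_\rr^\times/\rr^\times$. The $\qq$-algebra generated by these elements is noncommutative and contains their reduced traces. For hyperbolic $\gamma$ the trace is greater than $2$ at the split place and lies in $[-2,2]$ at the others, so it generates $F$. Therefore this algebra is $B$. The same holds for $\Gamma'$, whence $\theta(B)=B'$.

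Now $\varphi=\theta|_B\otimes1$ is an element of $\cA$ which induces the given map. It conjugates $\Gamma$ to $\Gamma'$, and both groups are dense in $V$.
\end{proof}

\subsection{The descent criterion}

The finite group $E=\cA_\cO/U$ acts on $\cX_U$, and $\nu$ induces a homomorphism $E\to\Gal(F_U/K)$. Part (i) of the following result is essentially contained in the theory of \cite{DN67}. We write $\Cl^+(F)$ for the narrow class group.

\begin{theorem}\label{criterion}
Assume that $\fn$ is squarefree, and let $M\subseteq F_U$ be the fixed field of $\nu(E)$.
\begin{enumerate}[(i)]
\item The field of moduli of $X$ is $M$. It satisfies $M\cap F=K$, and $M=K$ if and only if the primes dividing $\fd\fn$ generate $\Cl^+(F)/2$.
\item There is an exact sequence
\begin{equation}\label{ext}
1\longrightarrow\Aut(X)\longrightarrow E\longrightarrow\Gal(F_U/M)\longrightarrow1,
\end{equation}
and the kernel of $E\to G$ is an elementary abelian $2$-group.
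\item The curve $X$ is defined over a field $k\supseteq M$ if and only if $\Gal_k\to\Gal(F_U/M)$ lifts to a continuous homomorphism $\Gal_k\to E$.
\end{enumerate}
\end{theorem}

\begin{proof}
An element $\varphi\in E$ maps $X$ to the component over the embedding $\nu(\varphi)^{-1}$. By Proposition \ref{isom} and Lemma \ref{normalizer}, all isomorphisms from $X$ to its conjugates arise in this way. Hence $M$ is the field of moduli. As $E$ maps onto $G$, we have $M\cap F=K$.

The field $MF$ is the fixed field of $\nu(\cA_\cO\cap\cG)$. Every unit idele is a reduced norm from $\widehat\cO^\times$, and $\nrd(w_\fp)$ has odd valuation at $\fp$. So $\Gal(MF/F)$ is the quotient of $\Cl^+(F)/2$ by the primes dividing $\fd\fn$. This proves (i). The same facts show that the kernel of $\nrd:\cA_\cO\cap\cG\to\widehat F^\times/\widehat F^{\times2}$ is $V^1\subseteq U$, which gives the last statement of (ii).

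Suppose that $\varphi\in\cA_\cO$ induces the identity of $X$. After multiplying it by an element of $U$, it fixes $\cL_0$ pointwise. The elements $J\in\cL_0$ generate $B_\rr$, so $\varphi$ is trivial on $B$, hence on $\widehat B$. This gives (\ref{ext}).

It follows that $\Aut(X_{\bar k}/k)$ is the fibre product of $E$ and $\Gal_k$ over $\Gal(F_U/M)$, acting on $\cX_U\otimes_{F_U}\bar k$. Now (iii) is Theorem \ref{weil}.
\end{proof}

By (ii), $W=\Aut(X)$ is a $G$-module killed by $2$. The extension (\ref{ext}) defines a class
\[
\omega\in H^2(M,W),
\]
and $X$ is defined over $k$ exactly when $\omega$ vanishes over $k$.

\begin{corollary}\label{oddG}
If $\fn$ is squarefree and $G$ has odd order, then $X$ is defined over its field of moduli.
\end{corollary}

\begin{proof}
Over $MF$ the extension (\ref{ext}) becomes a sequence of elementary abelian $2$-groups, so it splits. Since $[MF:M]=|G|$ is odd, $\omega=0$.
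\end{proof}

\section{Descent to the field of moduli}

\subsection{The Atkin--Lehner extension}

In this subsection and the next the level is arbitrary. Put $E_0=\cA_\cO/U_0$. It is a quotient of $E$ and an extension of $G$ by $\bigoplus_{\fp\mid\fd\fn}(\zz/2)w_\fp$.

For $\fp\mid\fd$, let $\kappa_\fp$ be the residue field of $F$ at $\fp$ and $f_\fp$ its degree over the prime field. The residue field $\kappa'_\fp$ of $\cO_\fp$ is a quadratic extension of $\kappa_\fp$, and $w_\fp$ acts on it as the generator of $\Gal(\kappa'_\fp/\kappa_\fp)$. Let $G_\fp\subseteq G$ be the stabilizer of $\fp$. We define
\[
\chi_\fp:G_\fp\longrightarrow\Aut(\kappa_\fp)\cong\tfrac1{f_\fp}\zz/\zz\subset\qq/\zz,
\]
where the absolute Frobenius corresponds to $1/f_\fp$. By a character we always mean a continuous homomorphism to $\qq/\zz$.

\begin{lemma}\label{lift}
A continuous homomorphism $\rho:\Pi\to G$ from a profinite group lifts to $E_0$ if and only if, for every $\fp\mid\fd$, the character $\chi_\fp\circ\rho$ of $\rho^{-1}(G_\fp)$ is twice a character.
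\end{lemma}

\begin{proof}
Let $E_\fd$ be the group of pairs $(g,\alpha)$, where $g\in G$ and $\alpha$ is an automorphism of the ring $\prod_{\fp\mid\fd}\kappa'_\fp$ which extends the action of $g$ on $\prod_{\fp\mid\fd}\kappa_\fp$. The natural map $E_0\to E_\fd$ is surjective, and its kernel is generated by the $w_\fp$ with $\fp\mid\fn$. Away from $\fd$ we can identify $\widehat\cO$ with the ring of matrices which are upper triangular modulo $\fn$, and $G$ acts on the entries. This gives a section of $E_0\to E_\fd$, so we may replace $E_0$ by $E_\fd$.

A lift of $\rho$ to $E_\fd$ is an extension to $\prod\kappa'_\fp$ of the action of $\Pi$ on $\prod\kappa_\fp$. By inducing from one prime in each orbit, we see that it exists if and only if each map $\rho^{-1}(G_\fp)\to\Aut(\kappa_\fp)$ lifts to $\Aut(\kappa'_\fp)$. Finally, $\Aut(\kappa'_\fp)\to\Aut(\kappa_\fp)$ is multiplication by $2$ from $\frac1{2f_\fp}\zz/\zz$ to $\frac1{f_\fp}\zz/\zz$.
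\end{proof}

\begin{corollary}\label{necessary}
Assume that $\fn$ is squarefree and that $X$ is defined over $k$. Then, for every $\fp\mid\fd$, the character $\chi_\fp$ is twice a character on the inverse image of $G_\fp$ in $\Gal_k$.
\end{corollary}

\begin{proof}
Compose the lift in Theorem \ref{criterion} with $E\to E_0$ and apply Lemma \ref{lift}.
\end{proof}

The condition on $\chi_\fp$ has a classical interpretation, due to Albert.

\begin{lemma}\label{albert}
Let $Z$ be a field of characteristic zero, $\chi$ a character of $\Gal_Z$ and $T/Z$ the cyclic extension which it defines. Then $\chi$ is twice a character if and only if $-1\in N_{T/Z}(T^\times)$.
\end{lemma}

\begin{proof}
Identify $\chi$ with its coboundary $\delta\chi\in H^2(Z,\zz)$. It is divisible by $2$ if and only if its image in $H^2(Z,\zz/2)\subset{\rm Br}(Z)$ vanishes. This image is the class $(-1)\cup\delta\chi$ of a cyclic algebra, which vanishes exactly when $-1$ is a norm \cite[Ch.~XIV, \S1]{Ser79}.
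\end{proof}

\subsection{The case of odd narrow class number}

\begin{lemma}\label{units}
Assume that $F$ has units of every signature. Then $-1\in N_{T/Z}(T^\times)$ for all subfields $Z\subseteq T\subseteq F$.
\end{lemma}

\begin{proof}
Let $A$ be the unit group of $Z$ and $A'\subseteq A$ the group of norms of units of $T$. If a unit of $F$ is negative at exactly one place, then its norm to $Z$ is negative exactly at the place below. Hence $A'$ contains elements of every signature. Since $A/A^2$ has order $2^{[Z:\qq]}$, it follows that $A=A'A^2$. So the finite group $A/A'$ has odd order, and $-1\in A'$.
\end{proof}

\begin{theorem}\label{odd}
Assume that $F$ has odd narrow class number.
\begin{enumerate}[(i)]
\item For every $\fd$ and $\fn$, the field of moduli of $X$ is $K$, and $X$ is defined over $K$.
\item If $\fn$ is squarefree, the canonical model $\cX_{U_0}$ over $F$ descends to $K$ if and only if, for every $\fp\mid\fd$, the character $\chi_\fp$ is twice a character of $G_\fp$.
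\end{enumerate}
\end{theorem}

\begin{proof}
Here $X=X^\ad$ and $F_{U_0}=F$, and $F$ has units of every signature. By Lemmas \ref{units}, \ref{albert} and \ref{lift}, the map $\Gal_K\to G$ lifts to $E_0$. Since $E_0$ acts semilinearly on $\cX_{U_0}$, Theorem \ref{weil} gives a model over $K$. Conversely, if $X\cong X^\sigma$, then $\sigma|_F\in G$ by Proposition \ref{isom} and Lemma \ref{normalizer}. Hence the field of moduli contains $K$, and (i) follows.

For squarefree $\fn$, Theorem \ref{criterion} shows that the descent data on $\cX_{U_0}$ for $F/K$ are the sections of $E_0\to G$. So (ii) is Lemma \ref{lift} with $\Pi=G$.
\end{proof}

For example, let $F$ be real quadratic of narrow class number one, let $\fd$ be an inert prime and let $\fn=1$. Then $X$ is defined over $\qq$, but Shimura's canonical model does not descend to $\qq$.

\subsection{A local-global principle}

The number of ramified places of $B$ is even. If $n$ is even, the number of primes dividing $\fd$ is therefore odd.

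\begin{theorem}\label{hasse}
Assume that $\fn$ is squarefree and that the field of moduli of $X$ is $K$. If $X$ is defined over every completion of $K$, then it is defined over $K$.
\end{theorem}

\begin{proof}
By Corollary \ref{oddG} we may assume that $|G|$ is even. Then $n$ is even, so $G$ has an orbit of odd length on the primes dividing $\fd$. Let $\fp$ be a prime in it, so that $[G:G_\fp]$ is odd.

The class $\omega\in H^2(K,W)$ is locally trivial everywhere. By Poitou--Tate duality \cite[\S8.6]{NSW08}, it is enough to show that every locally trivial class $\xi\in H^1(K,W^\vee)$ vanishes, where $W^\vee=\Hom(W,\{\pm1\})$.

The group $\Gal_F$ acts trivially on $W^\vee$, so $\xi$ vanishes on $\Gal_F$ by Chebotarev's theorem. Thus $\xi\in H^1(G,W^\vee)$. Its restriction to the decomposition group $G_\fp$ is zero, because inflation is injective on $H^1$. As $G_\fp$ has odd index and $W^\vee$ is a $2$-group, $\xi=0$.
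\end{proof}

\section{Curves which are not defined over their field of moduli}

\subsection{An example of genus three}

We first explain how to avoid elliptic points.

\begin{lemma}\label{torsion}
Consider the quadratic extensions of $F$ of the form $F(\zeta_\ell)$, with $\ell$ an odd prime, or $F(\sqrt{-a})$, with $a$ totally positive and of even valuation everywhere. They are finite in number. If each of them splits at some prime dividing $\fd$, then $\Gamma^\ad$ is torsion free.
\end{lemma}

\begin{proof}
The finiteness follows from $\ell-1\leq2n$, the unit theorem and the finiteness of the class group. Let $b\in B$ represent an element of $\Gamma^\ad$ of prime order $\ell$. If $\ell$ is odd, then $b/\bar b$ is a primitive $\ell$-th root of unity. If $\ell=2$, then $b^2=-\nrd(b)$. In both cases $F(b)$ is in the list. But a quadratic subfield of $B$ does not split at any prime dividing $\fd$.
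\end{proof}

\begin{theorem}\label{three}
Let $F=\qq(\sqrt3)$, let $\fp_2,\fp_3$ be its primes above $2$ and $3$, and let $p\equiv\pm5\pmod{12}$ be a prime. Take $\fd=\fp_2\fp_3\cdot(p)$ and $\fn=1$. Then $X^+=X^\ad$ and $X^1$ have no elliptic points and have genus
\[
1+\frac{p^2-1}{12}\qquad\text{and}\qquad1+\frac{p^2-1}{6},
\]
respectively. Both have field of moduli $\qq$, and neither is defined over $\qq$. For $p=5$ the curve $X^+$ has genus $3$.
\end{theorem}

\begin{proof}
The field $F$ has class number one and fundamental unit $2+\sqrt3=(1+\sqrt3)^2/2$, which is totally positive. The extensions in Lemma \ref{torsion} are thus $F(\sqrt{-1})=F(\sqrt{-3})$ and $F(\sqrt{-2})$. The prime $p$ is inert in $F$, so its residue field has $p^2$ elements and it splits in both.

The area formula \cite[Ch.~39]{Voi21} gives
\[
2g(X^1)-2=|\zeta_F(-1)|\prod_{\fp\mid\fd}(N\fp-1)=\frac16\cdot2\,(p^2-1),
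\]
and $[\Gamma^+:\Gamma^1]=2$. This gives the genera.

We have $G=\Gal(F/\qq)$. The group $\Cl^+(F)$ has order two and is generated by $\fp_3=(\sqrt3)$, so $M=\qq$ by Theorem \ref{criterion}. Finally, $\chi_{(p)}$ is the quadratic character of $F$, and $-1$ is not a norm from $F$. We conclude by Corollary \ref{necessary} and Lemma \ref{albert}.
\end{proof}

\subsection{Fields of definition of large degree}

We need the following standard consequence of Poitou--Tate duality and Chebotarev's theorem.

\begin{theorem}[{\cite[\S9.2]{NSW08}}]\label{approx}
Let $A$ be a finite $\Gal_\qq$-module and $S$ a finite set of places. Assume that, for every $v\in S$, the group $\Gal_{\qq_v}$ acts on $\Hom(A,\overline\qq^\times)$ through a cyclic group. Then $H^1(\qq,A)\to\prod_{v\in S}H^1(\qq_v,A)$ is surjective.
\end{theorem}

\begin{theorem}\label{large}
For every $m\geq1$ there exist $F$ and $B$ with the following property. The curves $X^1$, $X^+$ and $X^\ad$ of level $1$ have no elliptic points and have field of moduli $\qq$, and every number field over which one of them is defined has degree divisible by $2^m$.
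\end{theorem}

\begin{proof}
We may assume $m\geq2$. Put $r=2^{m+1}$ and $q=r^2$. The subgroup $C$ of $(\zz/q)^\times$ generated by $3$ has order $q/4$, and
\begin{equation}\label{val}
3^{r/4}-1\ \text{ is an odd multiple of }\ r.
\end{equation}
Consider the groups
\[
G'=\zz/q\rtimes C=\langle t,s:\ t^q=s^{q/4}=1,\ sts^{-1}=t^3\rangle,\qquad H=\langle t^r,s^{r/4}\rangle .
\]
The subgroup $H$ is the kernel of reduction modulo $r$. It is normal of index $r^2/4$, and $H\cong(\zz/r)^2$ by (\ref{val}). Fix a prime $p\equiv1\pmod q$.

\medskip
\noindent\emph{Claim 1.} There is a surjection $\rho:\Gal_\qq\to G'$, trivial on complex conjugation and tame at $3$ and $p$, such that a generator of tame inertia and a Frobenius element map to $t$ and $s$ at $3$, and to $s^{r/4}$ and $t^r$ at $p$.

\smallskip
These assignments respect the relation in the tame Galois groups, so they define local homomorphisms $\rho_3$ and $\rho_p$. Let $\rho_\infty$ be trivial. We apply Theorem \ref{approx} twice, with $S=\{3,p,\infty\}$.

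First take $A=C$ with trivial action, whose dual is unramified at $3$ and $p$. We get $\theta:\Gal_\qq\to C$ which restricts to the projections of the $\rho_v$. Then take $A=\zz/q$ with action $\theta$. Its dual is unramified at $3$. At $p$ the action on the dual is through the cyclic group $C$, because $\mu_q\subset\qq_p$. The $\rho_v$ define classes in $H^1(\qq_v,A)$, and a global cocycle with these local classes gives a lift $\rho$ of $\theta$ whose restrictions are conjugate to the $\rho_v$.

The map $\rho$ is surjective because $\rho_3$ is. Hence, for a suitable choice of decomposition groups, the restrictions are equal to the $\rho_v$.

\medskip
Let $F$ be the totally real field with $\Gal(F/\qq)=G'$ defined by $\rho$.

\medskip
\noindent\emph{Claim 2.} There is an algebra $B$, ramified at all primes above $p$, for which $G=G'$, $M=\qq$ and $\Gamma^\ad$ is torsion free.

\smallskip
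By Chebotarev's theorem, there is a finite set of rational primes, totally split in $F$, whose prime factors generate $\Cl^+(F)$ and one of which splits completely in all the fields of Lemma \ref{torsion}. Let $\fd$ be the product of all primes of $F$ above these, above $p$ and above $3$. There is a single prime above $3$, and an even number above each of the others. Since $n$ is even, $B$ exists. The ideal $\fd$ is Galois stable, and the claim follows from Theorem \ref{criterion} and Lemma \ref{torsion}.

\medskip
\noindent\emph{Claim 3.} If $X$ is defined over a number field $k$, then $r/2$ divides $[k_w:\qq_3]$ for every place $w\mid3$.

\smallskip
Since $M=\qq$, the curve is defined over all conjugates of $k$. So we may assume that $\Gal_{k_w}$ is the intersection of $\Gal_k$ with the chosen decomposition group at $3$. The maximal pro-$2$ quotient of $\Gal_{\qq_3}$ is
\[
\Pi=\zz_2\rtimes\zz_2=\langle\tilde t\rangle\rtimes\langle\tilde s\rangle,\qquad\tilde s\,\tilde t\,\tilde s^{-1}=\tilde t^{\,3},
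\]
where $\tilde t,\tilde s$ map to $t,s$. The kernel of $\Gal_{\qq_3}\to\Pi$ has odd order. The inverse image $\widetilde H$ of $H$ in $\Pi$ is topologically generated by $\tilde t^{\,r}$ and $\tilde s^{\,r/4}$.

Suppose that $r/2$ does not divide $[k_w:\qq_3]$. Then the image of $\Gal_{k_w}$ in $\Pi$ has index dividing $r/4$. In a pro-$2$ group a subgroup of index $2^i$ contains all $2^i$-th powers, so this image contains $\widetilde H$. Hence $\Gal_{k_w}\cap\rho^{-1}(H)$ maps onto $\widetilde H$ with kernel of odd order.

Let $\fp\mid p$ be the prime corresponding to the chosen decomposition group at $p$. Then $G_\fp=H$, $f_\fp=r$ and $\chi_\fp(t^r)=1/r$. By Corollary \ref{necessary}, $\chi_\fp\circ\rho=2\psi$ on $\Gal_k\cap\rho^{-1}(H)$, and we can take $\psi$ of $2$-power order. Its restriction to $\Gal_{k_w}\cap\rho^{-1}(H)$ factors through $\widetilde H$.

Conjugation by $\tilde s^{\,r/4}$ raises $\tilde t^{\,r}$ to the power $3^{r/4}$, so $r\psi(\tilde t^{\,r})=0$ by (\ref{val}). On the other hand, $r\psi(\tilde t^{\,r})=\frac r2\chi_\fp(t^r)=\frac12$. This contradiction proves the claim.

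\medskip
Summing over the places above $3$, we find that $r/2=2^m$ divides $[k:\qq]$.
\end{proof}

\section{Classification over real quadratic fields}

In this section $F=\qq(\sqrt d)$ with $d>1$ squarefree, $\fn$ is squarefree and $X=X^\ad$. If $G$ is trivial, then $X$ is defined over its field of moduli, which is the class field $MF$ described in the proof of Theorem \ref{criterion}. We therefore assume that $G=\Gal(F/\qq)=\{1,g\}$.

\subsection{A reciprocity law}

Let $S$ be the set of rational primes below $\fd$ which do not split in $F$. It has odd cardinality. For a prime $\ell$ we put $F_\ell=F\otimes\qq_\ell$ and $B_\ell=B\otimes\qq_\ell$.

We choose a lift $\varphi=(\varphi_\ell)\in\cA_\cO$ of $g$ as follows. For $\ell\in S$, let $\varphi_\ell$ be any extension of $g$ to $B_\ell$. For $\ell\notin S$, write $B_\ell=B_{0,\ell}\otimes F$, where $B_{0,\ell}$ is a quaternion algebra over $\qq_\ell$ which is a division algebra only if $\ell$ lies below $\fd$. This can be done so that $\varphi_\ell=1\otimes g$ preserves the order.

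Theorem \ref{tower} gives the value of $\nu$ only on $\cG$. We compute $\nu(\varphi)$ by means of CM points.

\begin{lemma}\label{cm}
Let $x\in B$ satisfy $x^2=c$, with $c$ a negative rational number. If $\psi\in\cA$ fixes $x$, then $\nu(\psi)$ fixes $\sqrt c$.
\end{lemma}

\begin{proof}
Let $\gamma\in\cG$ be the class of $1+x$. Its fixed points in $\Omega$ are the pairs $P=(B',J)$ with $x\in B'$ and $J=\pm x/\sqrt{|c|}$. Put $\lambda(P)=\pm i\sqrt{|c|}$, with the same sign. The element $\gamma$ sends a tangent vector $y$ at $P$ to $(1+x)(1-x)^{-1}y$, so it acts on the tangent line as multiplication by
\[
\frac{1+\lambda(P)}{1-\lambda(P)}.
\]
The tower is \'etale above a sufficiently small level and $\gamma$ is defined over $\qq$. Therefore $\lambda(\sigma P)=\sigma(\lambda(P))$ for all $\sigma\in\Aut(\cc)$.

Let $P_0=(B,x/\sqrt{|c|})$, and let $h$ be the constant function on $\cX$ with $h^2=c$ and $h(P_0)=\lambda(P_0)$. We claim that $h(P)=\lambda(P)$ for every fixed point $P$. Both sides commute with $\Aut(\cc)$, which is transitive on the embeddings of $F(\sqrt c)$. So we may assume that $B'$ and $B$ split at the same place and that $\lambda(P)=\lambda(P_0)$.

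Then $B'=uBu^{-1}$ for some $u\in\widehat B^\times$. By the Skolem--Noether theorem in $B'$, we can choose $u$ commuting with $x$. Thus $P=uP_0$, and $\nrd(u)$ is the norm of an idele of $F(\sqrt c)$. By Theorem \ref{tower}, $u$ fixes $h$, and the claim follows.

The point $\psi P_0$ is fixed by $\gamma$ and satisfies $\lambda(\psi P_0)=\lambda(P_0)$. Hence $h(\psi P_0)=h(P_0)$. As $\nu(\psi)h=\pm h$, the sign is positive.
\end{proof}

Let $R\subset\qq^\times/\qq^{\times2}$ be the group of classes which become squares in $F_\ell$ for all $\ell\in S$. At each $\ell\in S$, such a class is $1$ or $d$ modulo $\qq_\ell^{\times2}$. Hence
\[
\varepsilon(a)=(-1)^{\#\{\ell\in S\,:\ a\notin\qq_\ell^{\times2}\}}
\]
is multiplicative on $R$, and $\varepsilon(d)=-1$.

\begin{proposition}\label{reciprocity}
For every $a\in R$ we have $\nu(\varphi)\sqrt a=\varepsilon(a)\sqrt a$.
\end{proposition}

\begin{proof}
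Call a negative rational number $c$ {\em admissible} if it is not a square in $F_\fp$ for any $\fp\mid\fd$. Then there is $x\in B$ with $x^2=c$. For $y\in F_\ell^\times$, let $\eta_\ell(y)=\prod_{v\mid\ell}(c,y)_v$ be the product of the Hilbert symbols.

Given $x_\ell\in B_\ell$ of trace zero with $x_\ell^2=c$, choose $u_\ell\in B_\ell^\times$ with $\varphi_\ell(x_\ell)=u_\ell x_\ell u_\ell^{-1}$, and put
\[
e_\ell(c)=\eta_\ell(\nrd u_\ell).
\]
This does not depend on $u_\ell$, since $\eta_\ell$ kills the norms of the centralizer of $x_\ell$. Nor does it depend on $x_\ell$: conjugating $x_\ell$ by $b$ replaces $u_\ell$ by $\varphi_\ell(b)u_\ell b^{-1}$, and $\eta_\ell\circ g=\eta_\ell$. Scaling $x_\ell$, we see that $e_\ell(c)$ depends only on the class of $c$ modulo $\qq_\ell^{\times2}$.

\medskip
\noindent\emph{Claim 1.} $\nu(\varphi)\sqrt c=\prod_{\ell\in S}e_\ell(c)\,\sqrt c$.

\smallskip
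Take $x_\ell=x$ for all $\ell$. For almost all $\ell$, both $x$ and $\varphi_\ell(x)$ are conjugate under $\cO_\ell^\times$ to the companion matrix of $T^2-c$. So we can choose $u=(u_\ell)$ in $\widehat B^\times$. Lemma \ref{cm}, applied to $u^{-1}\varphi$, gives the formula with the product taken over all $\ell$. For $\ell\notin S$ we can compute $e_\ell(c)$ with $x_\ell\in B_{0,\ell}$ and $u_\ell=1$, so $e_\ell(c)=1$.

\medskip
\noindent\emph{Claim 2.} For $\ell\in S$ we have $e_\ell(cd)=-e_\ell(c)$.

\smallskip
Let $j\in B_\ell^\times$ anticommute with $x_\ell$, and put $x'=\sqrt d\,x_\ell$. Then $\varphi_\ell(x')=(u_\ell j)x'(u_\ell j)^{-1}$, and $\eta_\ell$ is the same for $c$ and $cd$. Now $\nrd(j)=-j^2$. We have $\eta_\ell(j^2)=-1$, because $B_\ell$ is a division algebra. We have $\eta_\ell(-1)=1$, because the quadratic extension $F_\ell$ splits every quaternion algebra over $\qq_\ell$.

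\medskip
Let $a\in R$ be positive. Choose $c<0$ whose class modulo $\qq_\ell^{\times2}$ is different from $1$ and $d$ for $\ell\in S$, and different from $1$ and $a$ for the split primes $\ell$ below $\fd$. Then $c$ and $ac$ are admissible, and the two claims give the formula for $a$.

Both sides are multiplicative, so it remains to treat one negative element of $R$. Choose $b\in F^\times$ of negative norm which is a square in $F_\ell$ for all $\ell\in S$, and put $a=N_{F/\qq}(b)$. Then $a\in R$ and $\varepsilon(a)=1$. The element $\varphi^2\in\cG$ is trivial outside $S$, so $\nu(\varphi)^2$ fixes $\sqrt b$. Hence $\nu(\varphi)$ fixes $\sqrt b\cdot\nu(\varphi)\sqrt b$, which is a square root of $a$.
\end{proof}

\subsection{The fields of definition}

Let $\Lambda\subset\qq^\times/\qq^{\times2}$ be generated by the prime discriminants whose product is the discriminant of $F$. By genus theory,
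\[
F_{U_0}=\qq(\sqrt a:\ a\in\Lambda).
\]
Every $a\in\Lambda$ is a square in $F_\fp$ if $\fp$ is inert over $\qq$. Hence the elements of $\Lambda$ which are squares in $F_\fp$ for all ramified $\fp\mid\fd\fn$ lie in $R$. Let $\Lambda_0$ be the group of those among them which satisfy $\varepsilon(a)=1$. We write $(d,a)$ for the quaternion algebra over $\qq$ defined by $d$ and $a$.

\begin{theorem}\label{quadratic}
The field of moduli $M$ of $X^\ad$ is generated by the square roots of the elements of $\Lambda_0$ which are squares in $\qq_\ell$ for every split prime $\ell$ below $\fd\fn$. A field $k\supseteq M$ is a field of definition if and only if
\begin{enumerate}[(i)]
\item $k$ splits $(d,a)$ for every $a\in\Lambda_0$, and
\item $k$ splits $(d,-1)$, in case $\fd$ is divisible by an inert prime.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a\in\Lambda$, let $\delta_\fp(a)\in\zz/2$ be $0$ or $1$ according as $a$ is or is not a square in $F_\fp$. Then $\nu(w_\fp)\sqrt a=(-1)^{\delta_\fp(a)}\sqrt a$. The group $E=E_0$ is generated by $\varphi$ and the $w_\fp$, so the description of $M$ follows from Theorem \ref{criterion} and Proposition \ref{reciprocity}.

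In $E$ we have $\varphi w_\fp\varphi^{-1}=w_{g\fp}$. Looking at the action on the fields $\kappa'_\fp$, we see that $\varphi^2$ is the product of the $w_\fp$ over the inert primes $\fp\mid\fd$. Let $A$ be generated by $\varphi$ and the $w_\fp$ with $\fp$ inert, and let $P$ be generated by the other $w_\fp$. Then $E=P\rtimes A$, and $A$ acts on $P$ through $G$.

A lift of $\Gal_k\to G$ to $E$ therefore consists of a lift $\alpha$ to $A$ and a cocycle $z:\Gal_k\to P$. The group $A$ is the product of $\langle\varphi\rangle$ and a subgroup of the kernel of $A\to G$. The order of $\varphi$ is $4$ if $\fd$ has an inert prime factor and $2$ otherwise. By Lemma \ref{albert}, $\alpha$ exists if and only if (ii) holds.

We also need the lift to induce the natural action of $\Gal_k$ on $\sqrt a$ for all $a\in\Lambda$. Let $\Lambda_\varphi$ be the group of $a\in\Lambda$ such that $\nu(\varphi)$ fixes $\sqrt a$. Then $\Lambda=\Lambda_\varphi\times\langle d\rangle$, and the condition is automatic for $d$. For $a\in\Lambda_\varphi$, the group $\nu(A)$ fixes $\sqrt a$, so the condition involves only $z$.

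The $G$-module $P$ is the sum of a trivial module $\zz/2$ for each ramified $\fp\mid\fd\fn$ and an induced module for each split prime $\ell$ below $\fd\fn$. By Kummer theory and Shapiro's lemma, the class of $z$ is a family of elements $y_\fp\in k^\times$ and $z_\ell\in(k\otimes F)^\times$, taken modulo squares. Write $\delta_\ell$ for the common value of $\delta_\fp$ at the two primes above $\ell$. Since corestriction corresponds to the norm, the condition is
\begin{equation}\label{linear}
a=\prod_\fp y_\fp^{\delta_\fp(a)}\prod_\ell N(z_\ell)^{\delta_\ell(a)}\quad\text{in }k^\times/k^{\times2},\qquad\text{for all }a\in\Lambda_\varphi .
\end{equation}

By Proposition \ref{reciprocity}, the common kernel in $\Lambda_\varphi$ of the $\delta_\fp$ with $\fp$ ramified is $\Lambda_0$. So (\ref{linear}) implies that the elements of $\Lambda_0$ are norms from $k\otimes F$, which is (i).

Conversely, assume (i). The natural map $\Lambda_0\to k^\times/k^{\times2}$ has values in the subgroup of norms, and it factors through $(\delta_\ell)_\ell$ because $M\subseteq k$. By linear algebra over $\zz/2$, there are elements $z_\ell$ such that (\ref{linear}) holds on $\Lambda_0$. The map $a\mapsto a\prod_\ell N(z_\ell)^{\delta_\ell(a)}$ on $\Lambda_\varphi$ is then trivial on $\Lambda_0$, so it factors through $(\delta_\fp)_\fp$. This provides the $y_\fp$, and we conclude by Theorem \ref{criterion}.
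\end{proof}

Table \ref{examples} lists some instances. The fields of definition are the extensions of $M$ which split the algebra in the fifth column. The last row shows that an obstruction can also be created by the level.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & $\fd$ & $\fn$ & $M$ & Algebra & Defined over $M$\\ \hline
$13$ & $(5)$ & $1$ & $\qq$ & none & yes\\ \hline
$3$ & $(5)$ & $1$ & $\qq(\sqrt{-1})$ & $(3,-1)$ & yes\\ \hline
$3$ & $\fp_2\fp_3\cdot(5)$ & $1$ & $\qq$ & $(3,-1)$ & no\\ \hline
$21$ & $(11)$ & $1$ & $\qq(\sqrt{-7})$ & $(21,-1)$ & yes\\ \hline
$21$ & $(13)$ & $1$ & $\qq(\sqrt{-3})$ & $(21,-1)$ & no\\ \hline
$10$ & $(7)$ & $1$ & $\qq(\sqrt{2})$ & $(10,2)$ & yes\\ \hline
$10$ & $(7)$ & $(3)$ & $\qq$ & $(10,2)$ & no\\ \hline
\end{tabular}
\vspace{0.3cm}
\caption{Some curves $X^\ad$ over $\qq(\sqrt d)$}\label{examples}
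\end{table}

In the last statement we no longer assume that $G$ is nontrivial.

\begin{corollary}\label{all}
The curves $X^\ad$ of squarefree level over $\qq(\sqrt d)$ are all defined over their fields of moduli if and only if $d$ has no prime factor congruent to $3$ modulo $4$ and $\left(\frac p{p'}\right)=1$ for any two distinct primes $p,p'$ dividing $d$.
\end{corollary}

\begin{proof}
The algebra $(d,-1)$ is split exactly when $d$ has no prime factor congruent to $3$ modulo $4$. In that case $\Lambda$ is generated by the primes $p\mid d$. The algebra $(d,p)$ is then unramified at the places not dividing $d$, and its Hilbert symbol at a prime factor $p'\neq p$ of $d$ is $\left(\frac p{p'}\right)$. By the product formula, the stated condition says that $(d,-1)$ and all $(d,a)$ with $a\in\Lambda$ are split. It is therefore sufficient, by Theorem \ref{quadratic} and Corollary \ref{oddG}.

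Conversely, let $\fd$ be an inert prime, and let $\fn$ be a product of split rational primes whose prime factors generate $\Cl^+(F)$. Then $M=\qq$ and $\Lambda=\Lambda_0\times\langle d\rangle$. If $X^\ad$ is defined over $\qq$, then the algebras $(d,a)$ with $a\in\Lambda_0$ are split, and so is $(d,d)\cong(d,-1)$.
\end{proof}

\end{document}
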